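\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks, citecolor = blue, urlcolor = blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Uq}{U_q(\mathfrak{g})}
\newcommand{\Ul}{U_q(\mathfrak{l})}
\newcommand{\Mat}{\mathrm{Mat}_N}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\bar{\partial}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\operatorname{tr}_q}
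\newcommand{\R}{\hat{\mathsf{R}}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Levi-Civita connections by evaluation at a point]
{Levi-Civita connections on quantum projective spaces by evaluation at a point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Matassa's theorem on the Fubini-Study metrics and Levi-Civita connections of the quantum projective spaces.
We define the connection by the Grassmann formula, which makes it torsion free.
The remaining properties are checked at a single point.
In particular, every covariant connection is a bimodule connection because the cotangent space at this point is the augmentation ideal modulo its square.
We also recover the explicit formulae for the connection, and hence its classical limit.
\end{abstract}

\maketitle

\section*{Introduction}

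The Riemannian geometry of a symmetric space is governed by two simple facts: an invariant tensor is determined by its value at one point, and it vanishes if its order is odd.
The aim of this paper is to show that little more is needed for the \emph{quantum projective spaces}.

We work in the framework of Beggs and Majid \cite{BM}.
Here a metric is an invertible two-tensor over a differential calculus.
Its compatibility with a connection has a weak form, the vanishing of the cotorsion, and a strong form, which makes sense only for bimodule connections.
Let $\B$ be a quantum projective space and let $\Omega$ be the bimodule of one-forms of its Heckenberger-Kolb calculus \cite{HK04, HK06}.
Extending work of Majid on the quantum two-sphere \cite{Maj}, Matassa \cite{Mat} obtained the three results below.
We reprove them for the same metric and the same connection.

\begin{theorem*}[Theorem~\ref{thm:metric} and Proposition~\ref{prop:classical}]
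There is a symmetric and real quantum metric $g \in \Omega \otimes_\B \Omega$ whose classical limit is the Fubini-Study metric.
\end{theorem*}

\begin{theorem*}[Theorem~\ref{thm:weak} and Proposition~\ref{prop:classical}]
There is a torsion free and cotorsion free connection $\nabla$ on $\Omega$ whose classical limit is the Levi-Civita connection of the Fubini-Study metric.
\end{theorem*}

\begin{theorem*}[Theorem~\ref{thm:strong}]
This connection is a bimodule connection and satisfies $\nabla g = 0$.
\end{theorem*}

Let us outline the argument.
The counit of $\B$ is a classical point, with ideal $\B^+$, and covariant identities can be tested there.
At this point the metric is a pair of non-zero diagonal blocks, so it can be inverted by inspection.
Since $g$ is a sum of tensor products of exact forms, it comes with a Grassmann connection, which is torsion free because $\dd^2 = 0$.
The failure of $\nabla$ to be right $\B$-linear is, at the point, a derivation of $\B$.
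It therefore factors through $\B^+ / (\B^+)^2$, which is the fibre of $\Omega$, and this gives the bimodule property.
Finally, the cotorsion and $\nabla g$ are built from invariant tensors of order three, which vanish.

We now compare this with earlier work.
The proof in \cite{Mat} checks, through long computations with $R$-matrices, that the inverse metric, the connection and the four components of the generalized braiding respect the relations of the calculus.
The closest work to ours is that of Bhowmick, Ghosh, Krutov and \'O Buachalla \cite{BGKO}, whose result covers all irreducible quantum flag manifolds and all real covariant metrics.
They obtain the metrics from the monoidal form of Takeuchi's equivalence, convert them into Hermitian metrics, and add two Chern connections.
The bimodule property is then deduced from the factorizability of the complex structure.
Our proof needs no Hermitian metrics, holomorphic structures or Chern connections, and no information on the relations among two-forms.
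Apart from covariance, it uses only the commutation rule and the dimension of the first order calculus.
None of the lemmas of \cite{Mat} or \cite{BGKO} is assumed.

Several ingredients are borrowed.
Testing at the point is the faithfulness part of Takeuchi's theorem \cite{Tak}, for which we include the short proof.
The parity argument goes back to \'E.~Cartan.
Its quantum version is a variant of the argument with a central element of the Levi factor in \cite{DKOSS, BGKO}, and the uniqueness and torsion freeness of the covariant connection were shown in \cite{DKOSS}.
Grassmann connections of closed frames were used to produce Levi-Civita connections by Mesland and Rennie \cite{MR1, MR2}.
Bimodule connections on line modules are treated in \cite{CO}, and a general formula for the braiding of a covariant bimodule connection is given in \cite{CDOR}.
The step that we have not found in the literature is the direct proof that this braiding exists, Proposition~\ref{prop:bimodule}.

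The paper is arranged as follows.
Sections~\ref{sec:groups} and~\ref{sec:calculi} fix the notation and state the results we quote.
Section~\ref{sec:point} describes the calculus at the classical point.
The metric, the connection and the strong form of compatibility are the subjects of Sections~\ref{sec:metrics}, \ref{sec:connections} and~\ref{sec:bimodule}.
In Appendix~\ref{sec:classical} we derive the formulae of \cite{Mat} for $\nabla$ and take the classical limit.

\section{Quantum groups and projective spaces}
\label{sec:groups}

This section contains standard material, in the conventions of \cite{KS, HK06}.

\subsection{Representations}

Fix $N \geq 2$ and $0 < q < 1$, and let $\mathfrak{g} = \mathfrak{sl}_N$, with roots of square length $2$.
Let $V$ be the simple $\Uq$-module of highest weight $\omega_s$, where $s = 1$ or $s = N - 1$.
Choose an orthonormal weight basis $v_1, \dots, v_N$ with $v_1$ of highest weight.
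We write $\lambda_i$ for the weight of $v_i$ and $f^1, \dots, f^N$ for the dual basis, and we set $t_i := q^{(2 \rho, \lambda_i)}$.
We have
\begin{equation}
\label{eq:weights}
(\omega_s, \lambda_1 - \lambda_i) = 1, \quad i \geq 2.
\end{equation}
The vectors $\sum_i v_i \otimes f^i$ and $\sum_i t_i^{-1} f^i \otimes v_i$ are $\Uq$-invariant.

We identify $V \otimes V^*$ with the matrix algebra $\Mat$, so that $v_i \otimes f^j$ is the matrix unit $e_{ij}$, and we put $e := e_{11}$.
The multiplication $\m: \Mat \otimes \Mat \to \Mat$ and the quantum trace $\tr(Y) := \sum_i t_i Y^{ii}$ are $\Uq$-module maps.
So is the operator
\[
\T := (\R_{V, V^*})_{23} (\R_{V, V})_{12} (\R^{-1}_{V^*, V^*})_{34} (\R^{-1}_{V, V^*})_{23}
\]
on $\Mat \otimes \Mat = V \otimes V^* \otimes V \otimes V^*$, where $\R$ is the braiding.
The following is our only computation with $\R$.

\begin{lemma}
\label{lem:T}
We have $\T(e \otimes e_{ij}) = q^{2 (\omega_s, \lambda_i - \lambda_j)} e_{ij} \otimes e$.
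\end{lemma}

\begin{proof}
The braiding is triangular \cite[Section 2.2.3]{HK06}: for vectors $v, w$ of weights $\mu, \nu$ we have $\R(v \otimes w) = q^{(\mu, \nu)} w \otimes v$ whenever $v$ is a highest or $w$ is a lowest weight vector.
Now $v_1$ is highest and $f^1$ is lowest.
Hence the four factors of $\T$, applied in turn to $v_1 \otimes f^1 \otimes v_i \otimes f^j$, act as flips multiplied by $q^{(\omega_s, \lambda_i)}$, $q^{-(\omega_s, \lambda_j)}$, $q^{(\omega_s, \lambda_i)}$ and $q^{-(\omega_s, \lambda_j)}$.
\end{proof}

\subsection{Quantum projective spaces}

Let $\A = \C_q[SU(N)]$ be the Hopf $*$-algebra of matrix coefficients of the finite-dimensional $\Uq$-modules of type $1$, and let $u^{ij}(X) := f^i(X v_j)$.
Let $\Ul$ be the Hopf $*$-subalgebra of $\Uq$ generated by all the $K_i^{\pm 1}$ and by $E_j, F_j$ with $j \neq s$.
It acts semisimply on $\A$ by $(X \triangleright a)(X') := a(X' X)$.
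The \emph{quantum projective space} $\B$ is the subalgebra of invariants.
It satisfies $\Delta(\B) \subset \A \otimes \B$ and contains the matrix coefficients of every $\Ul$-invariant vector.

The vectors $v_1 \otimes f^1$ and $f^1 \otimes v_1$ are $\Ul$-invariant.
The matrix coefficients of the first one,
\[
p^{ij} := u^{i1} S(u^{1j}),
\]
generate $\B$, see \cite[Section 3.1]{HK06}.
The matrix $p = (p^{ij})$ satisfies
\begin{equation}
\label{eq:p}
p^2 = p, \quad (p^{ij})^* = p^{ji}, \quad \tr(p) = t_1, \quad \eps(p) = e.
\end{equation}

\subsection{Equivariant matrices}

All comodules are left $\A$-comodules, with coaction written $\delta(m) = m_{(-1)} \otimes m_{(0)}$.
A $\B$-bimodule $\M$ is \emph{covariant} if it is a comodule and $\delta(a m b) = \Delta(a) \delta(m) \Delta(b)$ for $a, b \in \B$.

Let $X$ be a finite-dimensional $\Uq$-module, with matrix coefficients $c^{ab}$ in some basis.
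An element $Y = (Y^a)$ of $\M \otimes_\C X$ is \emph{equivariant} if $\delta(Y^a) = \sum_b c^{ab} \otimes Y^b$.
For $X = \C$ this says that $Y$ is coinvariant, while for $X = \Mat$ it reads
\begin{equation}
\label{eq:equivariant}
\delta(Y^{ij}) = \sum_{k, l} u^{ik} S(u^{lj}) \otimes Y^{kl}.
\end{equation}
The basic example is $p$.

Given two matrices, we write $Y \boxtimes Z$ for the array with entries $Y^{ij} \otimes_\B Z^{kl}$.
We write $Y \otimes Z := \m(Y \boxtimes Z)$ for the matrix product, shortened to $Y Z$ if one factor has entries in $\B$.
Equivariance is preserved by $\boxtimes$, by its analogue over $\C$, by comodule maps applied to the entries, and by $\Uq$-module maps such as $\m$, $\tr$ and $\T$.

\section{Differential calculi, metrics and connections}
\label{sec:calculi}

Here we introduce the calculus and recall the properties to be established.
From now on, tensor products of forms are over $\B$ unless marked otherwise.

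\subsection{The Heckenberger-Kolb calculus}

Write $\B^+ := \B \cap \ker \eps$.
We use the following part of \cite[Section 3.2, Propositions 3.3 and 3.4]{HK06}.
The holomorphic and antiholomorphic calculi $(\Omega_+, \del)$ and $(\Omega_-, \delbar)$ are covariant first order differential calculi over $\B$.
This means that $\Omega_\pm$ are covariant bimodules, generated by the images of the derivations $\del$ and $\delbar$, which are comodule maps.
They satisfy
\begin{gather}
\label{eq:commutation}
\del p \boxtimes p = q^{2} \, \T(p \boxtimes \del p), \quad
\delbar p \boxtimes p = q^{-2} \, \T(p \boxtimes \delbar p), \\
\label{eq:dimension}
\dim \Omega_\pm / \B^+ \Omega_\pm = N - 1.
\end{gather}
The \emph{Heckenberger-Kolb calculus} $(\Omega^\bullet, \wedge, \dd)$ is the universal differential graded algebra extending the first order calculus $\Omega := \Omega_+ \oplus \Omega_-$ with $\dd := \del + \delbar$.
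It is a $*$-calculus \cite[Theorem 4.2]{Mat19}, so $(\dd b)^* = \dd(b^*)$.
We need this last fact only to speak of real metrics.

\subsection{Metrics and connections}

The following notions are taken from \cite{BM}.
An element $g = g^{(1)} \otimes g^{(2)}$ of $\Omega \otimes \Omega$ is a \emph{quantum metric} if there is a bimodule map $(\cdot, \cdot): \Omega \otimes \Omega \to \B$ with
\[
(\xi, g^{(1)}) g^{(2)} = \xi = g^{(1)} (g^{(2)}, \xi), \quad \xi \in \Omega.
\]
It is \emph{symmetric} if $\wedge(g) = 0$, and \emph{real} if it is fixed by $\xi \otimes \eta \mapsto \eta^* \otimes \xi^*$.

A \emph{connection} is a linear map $\nabla: \Omega \to \Omega \otimes \Omega$ with $\nabla(b \xi) = \dd b \otimes \xi + b \nabla \xi$.
We call it \emph{covariant} if it is a comodule map.
Its \emph{torsion} and \emph{cotorsion} are
\[
T_\nabla := \wedge \circ \nabla - \dd, \quad
\mathrm{co}T_\nabla := \big( \dd \otimes \id - (\wedge \otimes \id)(\id \otimes \nabla) \big) g.
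\]
It is a \emph{bimodule connection} if there is a bimodule map $\sigma: \Omega \otimes \Omega \to \Omega \otimes \Omega$, the \emph{generalized braiding}, with $\nabla(\xi b) = \nabla(\xi) b + \sigma(\xi \otimes \dd b)$.
In this case one defines
\[
\nabla g := (\nabla \otimes \id) g + (\sigma \otimes \id)(\id \otimes \nabla) g.
\]
Both $\mathrm{co}T_\nabla$ and $\nabla g$ can be computed on any representative of $g$ in $\Omega \otimes_\C \Omega$.

\section{The classical point}
\label{sec:point}

In this section we prove the three lemmas on which everything else rests.
The \emph{fibre} of a covariant bimodule $\M$ is $\M / \B^+ \M$.
We denote the class of $m \in \M$ by $[m]$ and think of it as the value of $m$ at the point $\eps$.

\subsection{Testing at the point}

We begin with the special case of Takeuchi's theorem that we need.

\begin{lemma}
\label{lem:test}
Let $\M$ be a covariant bimodule.
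A subcomodule of $\M$ contained in $\B^+ \M$ is zero.
In particular, comodule maps into $\M$ and equivariant elements are determined by their values in the fibre.
\end{lemma}

\begin{proof}
Let $P: \A \to \B$ be the projection along the non-trivial isotypic components for $\Ul$.
Right multiplication by $b \in \B$ commutes with the action, so $P(a b) = P(a) b$.
Define $\Phi: \A \otimes_\C \M \to \M$ by $\Phi(a \otimes m) := P(a S(m_{(-1)})) m_{(0)}$.
Then $\Phi(\delta(m)) = m$.
Moreover, since $\Delta(b) \in \A \otimes \B$, we have
\[
\Phi(a \otimes b m) = P \big( a S(m_{(-1)}) S(b_{(1)}) b_{(2)} \big) m_{(0)} = \eps(b) \Phi(a \otimes m).
\]
Thus $\delta(m) \in \A \otimes_\C \B^+ \M$ implies $m = 0$.
\end{proof}

\subsection{The cotangent space}

Next we describe the fibre $W := \Omega / \B^+ \Omega$.

\begin{lemma}
\label{lem:fibre}
The following statements hold.
\begin{enumerate}
\item We have $[\xi b] = \eps(b) [\xi]$ for all $\xi \in \Omega$ and $b \in \B$.
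\item The classes $x_i := [\del p^{i1}]$ and $y_i := [\delbar p^{1i}]$ with $i \geq 2$ form a basis of $W$.
All other entries of $\del p$ and $\delbar p$ have class zero.
\item If $[\dd b] = 0$ then $b \in \C 1 + (\B^+)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) and (2).
By the Leibniz rule and \eqref{eq:commutation}, the entries of $\del p$ generate $\Omega_+$ as a left module, so their classes span its fibre.
By Lemma~\ref{lem:T}, in this fibre \eqref{eq:commutation} becomes
\[
[\del p^{ij}] \, p^{kl} = \delta_{k1} \delta_{l1} \, q^{2 + 2 (\omega_s, \lambda_i - \lambda_j)} [\del p^{ij}].
\]
Hence $p^{kl}$ acts by zero for $(k, l) \neq (1, 1)$, and then $\tr(p) = t_1$ forces $p^{11}$ to act by $1$.
This gives (1) for $\Omega_+$.
It also shows that $[\del p^{ij}] = 0$ unless the exponent vanishes, which by \eqref{eq:weights} means $j = 1 \neq i$.
For $\Omega_-$ the exponent is $-2 + 2 (\omega_s, \lambda_i - \lambda_j)$, and it vanishes exactly when $i = 1 \neq j$.
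The remaining classes are linearly independent by \eqref{eq:dimension}.

(3) The entries of $z := p - e$ span $\B^+$ modulo $(\B^+)^2$.
From $p^2 = p$ we get $z = e z + z e + z^2$, so that $z^{11}$ and the $z^{ij}$ with $i, j \geq 2$ lie in $(\B^+)^2$.
Hence any $b \in \B$ can be written as
\[
b = \eps(b) + \sum_{i \geq 2} (\mu_i z^{i1} + \nu_i z^{1i}) + r, \quad \mu_i, \nu_i \in \C, \ r \in (\B^+)^2.
\]
We have $[\dd r] = 0$ by (1), so $[\dd b] = \sum_i (\mu_i x_i + \nu_i y_i)$.
The claim now follows from (2).
\end{proof}

By (1), the fibre of $\Omega^{\otimes n}$ is the $n$-th tensor power of $W$ over $\C$, and $\B$ acts on it by $\eps$ from both sides.
By (2), the matrix $[\del p]$ is the first column of $[\dd p]$, the matrix $[\delbar p]$ is its first row, and the corner entry is zero.
Lemma~\ref{lem:test} therefore gives the matrix identities
\begin{equation}
\label{eq:relations}
\del p \, p = \del p, \quad
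p \, \dd p = p \, \delbar p = \delbar p, \quad
\del p \otimes \del p = \delbar p \otimes \delbar p = 0.
\end{equation}

\subsection{The geodesic symmetry}

Let $\zeta$ be the character of $\A$ given by the element of the maximal torus that acts on vectors of weight $\mu$ by $\exp(\pi \sqrt{-1} (\omega_s, \mu))$.
On every comodule we put $\theta := (\zeta \otimes \id) \circ \delta$.
This operator respects products and tensor products.
By \eqref{eq:weights}, for an equivariant matrix $Y$ we have
\begin{equation}
\label{eq:theta}
\theta(Y^{ij}) =
\begin{cases}
- Y^{ij} & \text{if exactly one of $i, j$ equals $1$}, \\
Y^{ij} & \text{otherwise}.
\end{cases}
\end{equation}
Taking $Y = p$ shows that $\theta$ preserves $\B^+$, so it acts on fibres.

\begin{lemma}
\label{lem:parity}
The operator $\theta$ acts on the fibre of $\Omega^{\otimes n}$ by $(-1)^n$.
Every coinvariant element of $\Omega^{\otimes 3}$ is zero.
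\end{lemma}

\begin{proof}
By \eqref{eq:theta} we have $\theta(x_i) = - x_i$ and $\theta(y_i) = - y_i$, which gives the first claim.
A coinvariant element $\gamma \in \Omega^{\otimes 3}$ is fixed by $\theta$, so $[\gamma] = - [\gamma]$.
Then $\gamma = 0$ by Lemma~\ref{lem:test}.
\end{proof}

\section{Quantum metrics}
\label{sec:metrics}

We now turn to the tensor
\begin{equation}
\label{eq:metric}
g := \tr(\dd p \otimes \dd p) = \sum_{i, j} t_i \, \dd p^{ij} \otimes \dd p^{ji}.
\end{equation}
The sum on the right is coinvariant already in $\Omega \otimes_\C \Omega$.
By \eqref{eq:relations} we have $g = g_{+-} + g_{-+}$, with $g_{+-} := \tr(\del p \otimes \delbar p)$ and $g_{-+} := \tr(\delbar p \otimes \del p)$.
Hence $g$ is the tensor considered in \cite{Mat}.

\begin{theorem}
\label{thm:metric}
The tensor $g$ is a symmetric and real quantum metric.
Its inverse $(\cdot, \cdot)$ is a comodule map.
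\end{theorem}

\begin{proof}
Reality is immediate from $(\dd p^{ij})^* = \dd p^{ji}$.
Symmetry follows from \eqref{eq:p} and \eqref{eq:relations}, since
\[
\wedge(g) = \dd \tr(p \, \dd p) = \dd \delbar \tr(p) = 0.
\]

At the point we have $[g] = \sum_{i \geq 2} (t_i \, x_i \otimes y_i + t_1 \, y_i \otimes x_i)$.
This is inverted by the bilinear form $\beta$ on $W$ whose only non-zero values on the basis are $\beta(y_i, x_i) = t_i^{-1}$ and $\beta(x_i, y_i) = t_1^{-1}$.
We extend it by
\[
(\xi, \eta) := \xi_{(-1)} \eta_{(-1)} \, \beta([\xi_{(0)}], [\eta_{(0)}]) \in \A.
\]
By Lemma~\ref{lem:fibre}(1), the map $\xi \mapsto \xi_{(-1)} \otimes [\xi_{(0)}]$ is left and right $\B$-linear, with $\B$ acting on the first leg only.
Hence $(\cdot, \cdot)$ is a bimodule map $\Omega \otimes \Omega \to \A$.
It is a comodule map by coassociativity, and $\eps((\xi, \eta)) = \beta([\xi], [\eta])$.

It suffices to check on generators that the values lie in $\B$.
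Two forms of the same type pair to zero, while \eqref{eq:equivariant} and Lemma~\ref{lem:fibre}(2) give
\[
\begin{split}
(\del p^{ij}, \delbar p^{kl}) & = t_1^{-1} \sum_{m \geq 2} u^{im} S(u^{1j}) u^{k1} S(u^{ml}), \\
(\delbar p^{ij}, \del p^{kl}) & = \sum_{m \geq 2} t_m^{-1} u^{i1} S(u^{mj}) u^{km} S(u^{1l}).
\end{split}
\]
These are matrix coefficients of the vectors
\[
\sum_{m \geq 2} v_m \otimes (f^1 \otimes v_1) \otimes f^m, \quad
v_1 \otimes \Big( \sum_{m \geq 2} t_m^{-1} f^m \otimes v_m \Big) \otimes f^1.
\]
Each is obtained by inserting one $\Ul$-invariant vector into the middle of another, since the sums over all $m$ and their terms with $m = 1$ are invariant.
So both vectors are invariant, and their coefficients lie in $\B$.

It remains to show that
\begin{equation}
\label{eq:frame}
\sum_{i, j} t_i \, (\xi, \dd p^{ij}) \, \dd p^{ji} = \xi = \sum_{i, j} t_i \, \dd p^{ij} \, (\dd p^{ji}, \xi).
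\end{equation}
All three expressions are comodule maps in $\xi$, and they agree in $W$ by the choice of $\beta$.
They are therefore equal by Lemma~\ref{lem:test}.
\end{proof}

\section{Connections and properties}
\label{sec:connections}

The first equality in \eqref{eq:frame} expands any one-form in terms of the exact forms $\dd p^{ji}$.
Differentiating the coefficients gives the Grassmann connection
\begin{equation}
\label{eq:connection}
\nabla \xi := \sum_{i, j} t_i \, \dd (\xi, \dd p^{ij}) \otimes \dd p^{ji}.
\end{equation}

\begin{theorem}
\label{thm:weak}
The map $\nabla$ is a covariant connection.
It is torsion free and cotorsion free.
\end{theorem}

\begin{proof}
The Leibniz rule follows from $(b \xi, \eta) = b (\xi, \eta)$ and \eqref{eq:frame}.
Covariance holds because $\dd$ and $(\cdot, \cdot)$ are comodule maps and the sum in \eqref{eq:metric} is coinvariant.
Applying $\dd$ to the first equality in \eqref{eq:frame} gives $\wedge(\nabla \xi) = \dd \xi$, that is $T_\nabla = 0$.

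Since $\nabla(\dd p)$ is an equivariant matrix, Lemma~\ref{lem:parity} gives
\begin{equation}
\label{eq:three}
\tr \big( \nabla(\dd p) \otimes \dd p \big) = 0, \quad
\tr \big( \dd p \otimes \nabla(\dd p) \big) = 0.
\end{equation}
On the representative \eqref{eq:metric}, the first term of $\mathrm{co}T_\nabla$ vanishes by $\dd^2 = 0$, and the second term vanishes by \eqref{eq:three}.
\end{proof}

\section{Bimodule connections and metric compatibility}
\label{sec:bimodule}

The existence of the generalized braiding does not depend on the formula for $\nabla$.

\begin{proposition}
\label{prop:bimodule}
Every covariant connection $\nabla$ on $\Omega$ is a bimodule connection.
\end{proposition}

\begin{proof}
Put $\tau(\xi, b) := \nabla(\xi b) - \nabla(\xi) b$.
The Leibniz rule and the definition of $\tau$ give
\begin{equation}
\label{eq:tau}
\tau(a \xi, b) = a \tau(\xi, b), \quad
\tau(\xi, a b) = \tau(\xi a, b) + \tau(\xi, a) b.
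\end{equation}
We want to define $\sigma(\xi \otimes a \, \dd b) := \tau(\xi a, b)$.
Let $\K \subset \B \otimes_\C \B$ be the kernel of the surjective comodule map $a \otimes b \mapsto a \, \dd b$.
We must show that the comodule map
\[
\Omega \otimes_\C \K \to \Omega \otimes \Omega, \quad
\xi \otimes \sum_k a_k \otimes b_k \mapsto \sum_k \tau(\xi a_k, b_k)
\]
is zero.
By Lemma~\ref{lem:test} it is enough to do so in the fibre.

We have $\xi a - \eps(a) \xi \in \B^+ \Omega$ by Lemma~\ref{lem:fibre}(1).
Hence \eqref{eq:tau} yields
\[
[\tau(\xi a, b)] = \eps(a) [\tau(\xi, b)], \quad
[\tau(\xi, a b)] = \eps(a) [\tau(\xi, b)] + \eps(b) [\tau(\xi, a)].
\]
The second identity says that $[\tau(\xi, \cdot)]$ is a derivation at $\eps$, so it vanishes on $\C 1 + (\B^+)^2$.
Now suppose that $\sum_k a_k \, \dd b_k = 0$ and set $c := \sum_k \eps(a_k) b_k$.
Then $[\dd c] = 0$, so $c \in \C 1 + (\B^+)^2$ by Lemma~\ref{lem:fibre}(3).
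The first identity then gives
\[
\sum_k [\tau(\xi a_k, b_k)] = [\tau(\xi, c)] = 0.
\]

Thus $\sigma$ is well defined on $\Omega \otimes_\C \Omega$.
It is $\B$-balanced by construction and left $\B$-linear by \eqref{eq:tau}.
It is also right $\B$-linear, since $(\dd a) b = \dd(a b) - a \, \dd b$ and \eqref{eq:tau} give
\[
\sigma(\xi \otimes (\dd a) b) = \tau(\xi, a b) - \tau(\xi a, b) = \sigma(\xi \otimes \dd a) b. \qedhere
\]
\end{proof}

\begin{remark}
The same proof applies to a covariant connection on any covariant bimodule $\M$ with $\M \B^+ \subset \B^+ \M$.
\end{remark}

\begin{theorem}
\label{thm:strong}
The connection \eqref{eq:connection} is a bimodule connection and $\nabla g = 0$.
It is therefore a quantum Levi-Civita connection for $g$.
\end{theorem}

\begin{proof}
The first claim is Proposition~\ref{prop:bimodule}.
On the representative \eqref{eq:metric}, both $(\nabla \otimes \id) g$ and $(\id \otimes \nabla) g$ vanish by \eqref{eq:three}.
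\end{proof}

\appendix

\section{Explicit formulae and the classical limit}
\label{sec:classical}

In this appendix we compute $\nabla$ on the generators and then let $q$ tend to $1$.
The formulae below are those that serve as the definition of the connection in \cite{Mat}, so the two connections coincide.

\begin{proposition}
\label{prop:formulae}
Every covariant connection $\nabla$ on $\Omega$ satisfies
\begin{equation}
\label{eq:formulae}
\begin{split}
\nabla(\delbar p) & = \del p \otimes \delbar p - t_1^{-1} p \, g_{+-}, \\
\nabla(\del p) & = q^2 \, \m \T (\delbar p \boxtimes \del p) - q^2 t_1^{-1} p \, g_{-+}.
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
First note that $\tr \circ \, \m \T = \tr \circ \, \m$.
Indeed, by Lemma~\ref{lem:T} both module maps send $e \otimes e_{ij}$ to $t_1 \delta_{i1} \delta_{j1}$.
These vectors generate $\Mat \otimes \Mat$, because $e = v_1 \otimes f^1$ is cyclic in $\Mat$.

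Let $Y$ be the difference between the two sides of either formula.
It is an equivariant matrix, and $\tr(Y) = 0$ by \eqref{eq:p} and the identity just proved.
By \eqref{eq:theta} and Lemma~\ref{lem:parity} we have $[Y^{i1}] = [Y^{1i}] = 0$ for $i \geq 2$.
It therefore suffices to show that $[Y^{ij}] = 0$ for $i, j \geq 2$, since the trace then gives $[Y^{11}] = 0$ and Lemma~\ref{lem:test} applies.
For such $i, j$ the terms $p^{ij} g_{+-}$ and $p^{ij} g_{-+}$ have class zero.

For the first formula, we apply $\nabla$ to $\delbar p = p \, \delbar p$ and use \eqref{eq:relations} to get
\[
\nabla(\delbar p) = \del p \otimes \delbar p + p \nabla(\delbar p).
\]
In the fibre, the last term is supported on the first row, as required.

For the second formula, we apply $\nabla$ to $\del p = \del p \, p = q^2 \m \T(p \boxtimes \del p)$ and get
\[
q^{-2} \nabla(\del p) = \m \T(\delbar p \boxtimes \del p) + \m \T(\del p \boxtimes \del p) + \m \T(p \boxtimes \nabla(\del p)).
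\]
In the fibre, the last term is supported on the first column by Lemma~\ref{lem:T}.
The middle term vanishes in the fibre, because $\m \T(e_{i1} \otimes e_{k1}) = 0$ for $i, k \geq 2$.
To see this, observe that the weight of $e_{i1} \otimes e_{k1}$ pairs with $\omega_s$ to $-2$, whereas the weights of $\Mat$ pair with it to $0$ or $\pm 1$.
\end{proof}

As in \cite{Mat}, the classical limit is obtained by letting $q \to 1$ in the coefficients of \eqref{eq:metric} and \eqref{eq:formulae}.
Then $t_i \to 1$, the operator $\T$ becomes the flip of $\Mat \otimes \Mat$, and $p$ becomes the function on $\C P^{N - 1}$ that assigns to a line its orthogonal projection.

\begin{proposition}
\label{prop:classical}
The classical limits of $g$ and $\nabla$ are the Fubini-Study metric and its Levi-Civita connection on the cotangent bundle.
\end{proposition}

\begin{proof}
The limiting formulae are $g = \sum_{i, j} \dd p^{ij} \otimes \dd p^{ji}$ and
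\begin{equation}
\label{eq:classical}
\begin{split}
\nabla(\delbar p^{ij}) & = \sum_k \del p^{ik} \otimes \delbar p^{kj} - p^{ij} g_{+-}, \\
\nabla(\del p^{ij}) & = \sum_k \delbar p^{kj} \otimes \del p^{ik} - p^{ij} g_{-+}.
\end{split}
\end{equation}
They are $SU(N)$-equivariant, so we only need to compare them with the classical objects at one point.
In the affine coordinates $z = (z^2, \dots, z^N)^t$ we have
\[
p = \begin{pmatrix} 1 - |z|^2 & z^* \\ z & z z^* \end{pmatrix} + O(|z|^3).
\]
Hence $g = \sum_k (\dd z^k \otimes \dd \bar{z}^k + \dd \bar{z}^k \otimes \dd z^k) + O(|z|^2)$.
This shows that $g$ is the Fubini-Study metric and that its Christoffel symbols vanish at $z = 0$.
At this point the Levi-Civita connection therefore sends $\delbar p^{ij}$ to $\dd z^i \otimes \dd \bar{z}^j$ and $\del p^{ij}$ to $\dd \bar{z}^j \otimes \dd z^i$ for $i, j \geq 2$.
It sends $\delbar p^{11}$ to $- g_{+-}$, $\del p^{11}$ to $- g_{-+}$, and the remaining entries to zero.
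These are the values of the right-hand sides of \eqref{eq:classical} at $z = 0$.
\end{proof}

\end{document}
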